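\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref,enumitem}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lip}{lip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[Plasticity of ellipsoids in the real Hilbert space $\ell_2$]{Plasticity of ellipsoids in the real Hilbert space $\ell_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a linearly plastic ellipsoid in $\ell_2$ need not be plastic: it may admit a non-expansive bijection onto itself which is not an isometry, although no such bijection is linear. The ellipsoid with $k$ semi-axes equal to $b<1$ and all the others equal to $1$ is plastic if and only if $k=1$ or $b\geq\sqrt3/2$. More generally, call a semi-axis short if it is smaller than all terms of an infinite non-decreasing sequence of other semi-axes. Ellipsoids with at most one short semi-axis are plastic, and those with infinitely many are not. The positive results come from a degree argument, and the negative ones from perturbing a non-expansive surjection into a bijection.
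\end{abstract}

\maketitle

\section{Introduction}

A map is \emph{non-expansive} if it does not increase distances. A metric space is \emph{plastic}, in the terminology of Naimpally, Piotrowski, and Wingler \cite{NPW}, if its only non-expansive bijections onto itself are isometries. We study this property for the ellipsoids
\[
E=\{x\in\ell_2: q(x)\leq1\},\qquad q(x)=\sum_{n=1}^\infty\frac{x_n^2}{a_n^2},
\]
with the metric of the real Hilbert space $\ell_2$. The \emph{semi-axes} $a_n$ are assumed to satisfy $0<\inf a_n\leq\sup a_n<\infty$.

Cascales, Kadets, Orihuela, and Wingler \cite{CKOW} showed that the unit ball of a strictly convex space, and hence that of $\ell_2$, is plastic. They also used a bilateral shift to produce a non-plastic ellipsoid \cite[Example~2.7]{CKOW}. This raises the problem of deciding which ellipsoids are plastic. Zavarzina \cite{Zav} solved its linear version. Call $E$ \emph{linearly plastic} if every linear non-expansive bijection of $E$ is an isometry. She proved that this holds exactly when every set of at least two values of the semi-axes has a maximum of finite multiplicity or a minimum of finite multiplicity. Karpenko and Zavarzina \cite{KZ} showed that ellipsoids defined by general positive invertible operators give no further linearly plastic examples. To our knowledge, it has remained open whether linearly plastic ellipsoids are plastic.

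For unit balls, there has been much recent progress. The balls of $\ell_\infty$ and $c_0$ are plastic by the work of Haller and Leo \cite{HL} and of Tang \cite{Tang}, while Colbrook and Sadeghi \cite{CS} presented a Banach space with a non-plastic ball. These results do not cover ellipsoids, which are not unit balls for the metric under consideration.

We call an index $n$, and the semi-axis $a_n$, \emph{short} if there are distinct indices $n_1,n_2,\dots$ with
\[
a_n<a_{n_1}\leq a_{n_2}\leq\cdots.
\]
Let $S$ be the set of short indices. If $S$ is finite, then there is no strictly increasing infinite sequence of semi-axes, so $n$ is short exactly when $a_n$ is smaller than a value of infinite multiplicity. If $S$ is finite and non-empty, it follows that there is exactly one value $\tau$ of infinite multiplicity, and that $S=\{n:a_n<\tau\}$.

We prove the following.

\begin{theorem}\label{thm:main}
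Let $E$ be an ellipsoid in $\ell_2$, and let $S$ be the set of its short indices.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $S$ has at most one element, then $E$ is plastic.
\item If $S$ is infinite, then $E$ is not plastic.
\item Suppose that $2\leq|S|<\infty$, and let $b_1\leq b_2$ be the two smallest semi-axes, counted with multiplicity. If $b_2<\frac{\sqrt3}2\tau$, then $E$ is not plastic. If $b_1\geq\frac78\tau$, or if $b_1\geq\frac{\sqrt3}2\tau$ and no semi-axis exceeds $\tau$, then $E$ is plastic.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
Let $k\in\mathbb N$ and $0<b<1$. The linearly plastic ellipsoid
\[
\Bigl\{x\in\ell_2:\ \frac{x_1^2+\dots+x_k^2}{b^2}+\sum_{n>k}x_n^2\leq1\Bigr\}
\]
is plastic if and only if $k=1$ or $b\geq\sqrt3/2$.
\end{corollary}

Thus linear plasticity does not imply plasticity. Moreover, plasticity depends on the ratios of the semi-axes, whereas linear plasticity depends only on their order and multiplicities. The ellipsoid with $a_n=n/(n+1)$ is another linearly plastic example which is not plastic. Theorem~\ref{thm:main} is not a complete classification: it does not decide the ellipsoids with $2\leq|S|<\infty$ that satisfy none of the conditions in (c).

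For the positive results, we show that the inverse of a non-expansive bijection is a linear isometry on the section spanned by the semi-axes which are not short. If this isometry misses a direction, then a small sphere in the span of the short semi-axes cannot be lifted through the bijection, even up to homotopy. We construct such a lift by covering convex hulls of preimages with balls. For the negative results, we start from a non-expansive surjection with infinite-dimensional fibres and perturb it. Bijectivity is reached by the scheme of \cite{CS}: each point is recorded in the tail of its image, and the Borel sets left uncovered are filled successively by closed subsets of the domain. The Lipschitz estimates in \cite{CS} are coordinatewise and rely on the supremum norm, so we replace them with Lemma~\ref{lem:cut} and a contraction of the surjection. The constant $\sqrt3/2$ is attained by an explicit curve in Lemma~\ref{lem:fold}.

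The last section shows that, when $S$ is finite, a counterexample can never be a homeomorphism.

\section{Proof of the main theorem}

After rescaling, we may assume that $\sup a_n=1$. Put $\alpha=\inf a_n$. For $I\subset\mathbb N$, let $H_I$ be the closed span of $\{e_n:n\in I\}$, let $P_I$ be the orthogonal projection onto $H_I$, and let $E_I=E\cap H_I$.

\subsection{The plastic cases}
Suppose that $S$ is finite. Let $F\colon E\to E$ be a non-expansive bijection, and put $G=F^{-1}$, so that $G$ does not decrease distances. As in \cite{HL}, we use the fact that $F$ carries a covering by balls to a covering by balls with the same radii. Since $E$ lies in the unit ball, we get $\|F(0)\pm a_ne_n\|\leq1$. Hence $\|F(0)\|^2+a_n^2\leq1$ for every $n$, and so $F(0)=0$.

We say that $G$ is \emph{linear on $I$} if it agrees on $E_I$ with a linear isometry $U\colon H_I\to H_I$ which preserves $q$. If $U$ is also surjective, we say that $G$ is \emph{orthogonal on $I$}. In either case, squaring $\|Gy-Uv\|\geq\|y-v\|$ gives
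\begin{equation}\label{eq:leak}
\|Gy\|^2-\|y\|^2\geq2\langle Gy,Uv\rangle-2\langle y,v\rangle\qquad(y\in E,\ v\in E_I).
\end{equation}

\begin{lemma}\label{lem:step}
Let $\sigma$ be a value of the semi-axes. If $G$ is orthogonal on $I=\{n:a_n>\sigma\}$, then $G$ is linear on $J=\{n:a_n\geq\sigma\}$.
\end{lemma}

\begin{proof}
Let $y\in H_J$ with $q(y)=1$. Put $x=Gy$, $u=U^{-1}P_Ix$, $w=P_Iy$, and $\Delta=\|x\|^2-\|y\|^2\geq0$. By \eqref{eq:leak}, $\Delta\geq2\langle u-w,v\rangle$ for every $v\in E_I$. On the other hand,
\begin{equation}\label{eq:upper}
\|x\|^2-\sigma^2\leq\|x\|^2-\sigma^2q(x)\leq\|P_Ix\|^2-\sigma^2q(P_Ix)=\|u\|^2-\sigma^2q(u),
\end{equation}
while $\|y\|^2-\sigma^2=\|w\|^2-\sigma^2q(w)$. Therefore
\[
\Delta\leq2\langle u-w,z\rangle,\qquad\text{where}\quad z=\sum_{n\in I}\Bigl(1-\frac{\sigma^2}{a_n^2}\Bigr)\frac{u_n+w_n}2\,e_n.
\]
Since $z\in(1-\sigma^2)E_I$, we obtain $\Delta\leq(1-\sigma^2)\Delta$. Thus $\Delta=0$ and $u=w$. Equality then holds throughout \eqref{eq:upper}, which means that $q(x)=1$ and $x\in H_J$.

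So $G$ maps $D=\{y\in H_J:q(y)=1\}$ into itself and preserves norms there. We now argue as for Hilbert spheres in \cite[Section~2]{LZ}. For $y,y'\in D$, the inequality $\|Gy-G(-y)\|\geq2\|y\|$ forces $G(-y)=-Gy$. The inequality $\langle Gy,Gy'\rangle\leq\langle y,y'\rangle$, applied to $y'$ and $-y'$, is then an equality. Hence $G|_D$ extends to a linear isometry $U'\colon H_J\to H_J$, which preserves $q$. Finally, for $y\in D$ and $0\leq t\leq1$, the point $F(tU'y)$ is within $t\|y\|$ of $0$ and within $(1-t)\|y\|$ of $y$. It is therefore $ty$.
\end{proof}

Since $S$ is finite, the values of the semi-axes are well ordered by the reverse order, and we may apply Lemma~\ref{lem:step} by transfinite induction, starting from $I=\emptyset$. If $\sigma$ has finite multiplicity, then $G$ is in fact orthogonal on $J$, because $U'$ maps $H_I$ onto itself and hence maps the finite-dimensional space $H_{J\setminus I}$ onto itself. Orthogonality also passes to increasing unions of index sets, by the continuity of $F$. If $S=\emptyset$, then only the least value can have infinite multiplicity. In this case $G$ is linear on $\mathbb N$, and $F$ is an isometry.

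Now let $k=|S|\geq1$. The induction shows that $G$ is orthogonal on $\{n:a_n>\tau\}$ and linear on $\mathbb N\setminus S$. Put
\[
b=\min_{n\in S}a_n,\qquad\Sigma=\{w\in H_S:\|w\|=b\}\subset E,\qquad f=P_S\circ F.
\]
By a \emph{lift} we mean a continuous map $h\colon\Sigma\to E$ such that $f\circ h$ takes values in $H_S\setminus\{0\}$ and is homotopic there to the inclusion of $\Sigma$.

\begin{lemma}\label{lem:degree}
If a lift exists, then $F$ is an isometry.
\end{lemma}

\begin{proof}
Let $I=\mathbb N\setminus S$ and $V=U(H_I)$. If $V=H_I$, then finitely many further applications of Lemma~\ref{lem:step} show that $F$ is an isometry. Suppose that $V\neq H_I$, so that $\dim V^\perp\geq k+1$. We have $f(x)=0$ if and only if $x\in G(E_I)=E\cap V$. Thus a lift $h$ takes values in $E\setminus V$. The set $\ell_2\setminus V$ is homotopy equivalent to the unit sphere of $V^\perp$, and $\Sigma$ is a sphere of dimension $k-1$. Hence $h$ is homotopic to a constant in $\ell_2\setminus V$. Composing with the radial retraction onto $E$, we get such a homotopy in $E\setminus V$. It follows that the inclusion of $\Sigma$ is homotopic to a constant in $H_S\setminus\{0\}$, which is false.
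\end{proof}

If $k=1$, then $\Sigma$ consists of two points, and $G|_\Sigma$ is a lift. This proves part (a). For $k\geq2$, the map $G|_\Sigma$ may be discontinuous, and we replace it by an average.

\begin{lemma}\label{lem:lift}
If $\|Gw\|^2\leq\frac43b^2$ for every $w\in\Sigma$, then a lift exists.
\end{lemma}

\begin{proof}
For $w\in\Sigma$, put $m_w=-\frac12G(-w)$. For every $w'\in\Sigma$,
\begin{equation}\label{eq:cap}
\begin{aligned}
\|Gw'-m_w\|^2&=\tfrac32\|Gw'\|^2+\tfrac34\|G(-w)\|^2-\tfrac12\|Gw'-G(-w)\|^2\\
&\leq3b^2-\tfrac12\|w'+w\|^2=b^2+\tfrac12\|w'-w\|^2.
\end{aligned}
\end{equation}
This inequality is strict for $w'=w$. Indeed, equality would give $\|Gw\|^2=\frac43b^2$ and $\|Gw-G(-w)\|=2b$. Then $F$ would send the midpoint of $Gw$ and $G(-w)$ to the midpoint $0$ of $w$ and $-w$. By injectivity, $G(-w)=-Gw$, and so $\|Gw\|=b$, a contradiction. We may therefore choose $\varepsilon_w>0$ with $\|Gw-m_w\|+\varepsilon_w<b$.

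Cover $\Sigma$ by finitely many open balls with centres $w_i\in\Sigma$ and radii $\varepsilon_{w_i}/2$. Take a subordinate partition of unity $(\lambda_i)$, and set $h(v)=\sum_i\lambda_i(v)Gw_i\in E$.

Fix $v\in\Sigma$, and call $w_i$ active if $\lambda_i(v)>0$. We claim that $\|h(v)-Gw'\|<b$ for some active $w'$. Let $w$ be an active point with the largest $\varepsilon_w$. All active points are within $\varepsilon_w$ of $w$. If $\|h(v)-m_w\|\leq\varepsilon_w$, then we can take $w'=w$. Otherwise, \eqref{eq:cap} gives
\[
\sum_i\lambda_i(v)\|Gw_i-h(v)\|^2=\sum_i\lambda_i(v)\|Gw_i-m_w\|^2-\|h(v)-m_w\|^2<b^2,
\]
and the claim follows again.

Since $f$ is non-expansive and $f(Gw')=w'$, both $f(h(v))$ and $v$ lie in the open ball with centre $w'$ and radius $b$. This ball does not contain $0$. Hence the straight-line homotopy shows that $h$ is a lift.
\end{proof}

If no semi-axis exceeds $\tau$ and $b\geq\frac{\sqrt3}2\tau$, then $\|Gw\|^2\leq\tau^2\leq\frac43b^2$, and Lemma~\ref{lem:lift} applies.

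Suppose next that $b\geq\frac78\tau$. Fix $w\in\Sigma$, and put $I=\{n:a_n>\tau\}$, $u=P_IGw$, $t=\sqrt{q(u)}\leq1$, and $\Delta=\|Gw\|^2-b^2\geq0$. Then $\|u\|^2\leq t\Delta/2$. For $u\neq0$, this is \eqref{eq:leak} with $v=U^{-1}u/t$. Consequently,
\[
\|Gw\|^2\leq\|u\|^2+\tau^2(1-t^2)\leq\tau^2+\tfrac12t\Delta-\tau^2t^2.
\]
This gives first $\Delta\leq2(\tau^2-b^2)\leq\tau^2/2$, and then
\[
\|Gw\|^2\leq\tau^2\bigl(1+\tfrac t4-t^2\bigr)\leq\tfrac{65}{64}\tau^2<\tfrac43b^2.
\]
Lemma~\ref{lem:lift} applies again. This proves the positive assertions of part (c).

\subsection{From surjections to bijections}
For a map $\Psi$ on a convex set, write
\[
\lip\Psi(x)=\limsup_{x'\to x}\frac{\|\Psi(x')-\Psi(x)\|}{\|x'-x\|}.
\]
If $\lip\Psi\leq C$ everywhere, then $\Psi$ is $C$-Lipschitz. We also need two facts about Polish spaces \cite[Theorems~13.7 and~15.1]{Kechris}. Every Borel set is a continuous injective image of a closed subset of $\mathbb N^{\mathbb N}$, and every continuous injective image of a Borel set is Borel.

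The next lemma pushes $\ell_2$ into the space $c_{00}$ of finitely supported sequences by a logarithmic cut-off of the tail.

\begin{lemma}\label{lem:cut}
There is a map $\Lambda\colon\ell_2\times(0,\frac14]\to c_{00}$ such that $q(\Lambda(y,t))\leq q(y)$, $\|\Lambda(y,t)-y\|\leq t$, and
\[
\|\Lambda(y,t)-\Lambda(y',t')\|\leq\Bigl(1+\frac2{\sqrt{\log(1/t)}}\Bigr)\|y-y'\|+2|t-t'|.
\]
\end{lemma}

\begin{proof}
Let $\chi(\rho,t)$ be $0$ for $\rho\leq t^2$, be $2-\log\rho/\log t$ for $t^2\leq\rho\leq t$, and be $1$ for $\rho\geq t$. Set
\[
\Lambda(y,t)=\sum_n\chi(\rho_n,t)\,y_ne_n,\qquad\text{where}\quad\rho_n=\Bigl(\sum_{j\geq n}y_j^2\Bigr)^{1/2}.
\]
The coordinates are multiplied by numbers in $[0,1]$, and only those with $\rho_n<t$ are changed. This gives the first two estimates. On compact sets of pairs $(y,t)$, the sum has a bounded number of non-zero terms, each of them Lipschitz. It therefore suffices to bound derivatives almost everywhere along segments.

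Put $L=\log(1/t)>1$, and let $A=\{n:t^2<\rho_n<t\}$, a finite interval of integers. If $y$ moves with unit speed, then each $\rho_n$ moves with speed at most $1$. Hence the speed of $\Lambda(y,t)$ is at most
\[
1+\frac1L\Bigl(\sum_{n\in A}\frac{y_n^2}{\rho_n^2}\Bigr)^{1/2}.
\]
The last term of the sum is at most $1$, and each earlier term satisfies
\[
\frac{y_n^2}{\rho_n^2}=1-\frac{\rho_{n+1}^2}{\rho_n^2}\leq2\log\frac{\rho_n}{\rho_{n+1}}.
\]
So the sum is at most $2L+1\leq4L$, as required. If $t$ moves with unit speed, then $|\partial_t\chi(\rho_n,t)|\leq2/t$ for $n\in A$, while $\sum_{n\in A}y_n^2\leq t^2$. Hence the speed of $\Lambda(y,t)$ is at most $2$.
\end{proof}

\begin{proposition}\label{prop:bij}
Let $I,J,K\subset\mathbb N$, where $K$ is infinite and disjoint from $J$, and put $Y=E\setminus E_I$. Let $\mu(x)=\sum_n\mu_nx_n^2$, where $0\leq\mu_n\leq1$, and $\mu_n=0$ exactly for $n\in J$. Suppose that a map $T\colon\ell_2\to\ell_2$ with $T(0)=0$ has the following properties.
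\begin{enumerate}[label=\textup{(\roman*)}]
\item $T$ maps $E_J$ bijectively onto $E_I$, and for all $x,x'\in\ell_2$,
\[
\|Tx-Tx'\|^2\leq\|x-x'\|^2-\mu(x-x').
\]
\item If $\mathbb N\setminus I$ is finite, then $Tx\notin H_I$ for every $x\notin H_J$.
\item There are $c\in(0,1]$ and Borel maps $g\colon Y\to H_{\mathbb N\setminus K}$ and $r,m\colon Y\to(0,\infty)$ such that, for all $y\in Y$ and $z\in H_K$ with $q(z)=1$, the point $x=g(y)+r(y)z$ satisfies $T(\lambda x)=\lambda y$ for all $\lambda\geq1$, and
\[
\mu(x)=m(y),\qquad q(x)\leq1-cm(y),\qquad r(y)^2\geq cm(y).
\]
\end{enumerate}
Then $E$ is not plastic.
\end{proposition}

\begin{proof}
Put $W=E\setminus E_J=\{x\in E:\mu(x)>0\}$ and $\varepsilon=c/8$. The function $\sqrt\mu$ is non-expansive, and $\mu\leq1$ on $E$.

\smallskip\noindent\emph{Step 1: a surjection which is locally contracting on $W$.}
Let $\Pi$ be the nearest point projection onto $E$. It is non-expansive, and it multiplies each coordinate by a positive number. Define $\Phi\colon E\to E$ by
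\[
\Phi(x)=\Pi\bigl((1-\varepsilon\mu(x))Tx\bigr).
\]
Then $\Phi=T$ on $E_J$. If $\mathbb N\setminus I$ is finite, then $\Phi(W)$ misses $H_I$ by (ii). For $x\in E$ and $x'=x+sv\in E$, where $s>0$ and $\|v\|=1$, property (i) and $\|Tx'\|\leq1$ give
\begin{align*}
\frac{\|\Phi(x')-\Phi(x)\|}s&\leq(1-\varepsilon\mu(x))\Bigl(1-\frac{\mu(v)}2\Bigr)+2\varepsilon\sqrt{\mu(x)\mu(v)}+\varepsilon s\\
&\leq1-\varepsilon\mu(x)+4\varepsilon^2\mu(x)+\varepsilon s.
\end{align*}
Therefore
\begin{equation}\label{eq:slack}
\lip\Phi(x)\leq1-\tfrac12\varepsilon\mu(x)\qquad(x\in E).
\end{equation}

Let $y\in Y$ and $m=m(y)\leq1$. The function $\lambda\mapsto\lambda-\varepsilon m\lambda^3$ is increasing on $[1,\frac32]$, and it takes the value $1$ at a point $\lambda(y)\in[1,1+4\varepsilon m]$, which depends continuously on $m$. For $z\in H_K$ with $q(z)=1$, the point $x=\lambda(y)(g(y)+r(y)z)$ satisfies $q(x)\leq(1+4\varepsilon m)^2(1-cm)\leq1$. By (iii),
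\begin{equation}\label{eq:fibre}
x\in W,\qquad\Phi(x)=y,\qquad q(P_Kx)\geq c\mu(x).
\end{equation}

\smallskip\noindent\emph{Step 2: closed sets over Borel sets.}
Split $K$ into infinite sets $K_1,K_2,\dots$, and put
\[
W_j=\{x\in W:\|P_{K_j}x\|>\|P_{K\setminus K_j}x\|\}\quad(j\geq1),\qquad W_0=W\setminus\bigcup_{j\geq1}W_j.
\]
These sets form a Borel partition of $W$, and $W_0\neq\emptyset$. We claim that, for every $j\geq1$ and every Borel set $A\subset Y$, there is a set $N\subset W_j$ which is closed in $W$, is mapped bijectively onto $A$ by $\Phi$, and satisfies
\begin{equation}\label{eq:far}
\dist(x,N)\geq\tfrac\alpha3\sqrt{c\mu(x)}\qquad(x\in W\setminus W_j).
\end{equation}

The set $\{(y,\lambda(y)g(y),\lambda(y)r(y)):y\in A\}$ is Borel. So it is the image of a closed set $C\subset\mathbb N^{\mathbb N}$ under a continuous injection $p\mapsto(y_p,g_p,r_p)$. Fix an injection $n(\cdot)$ from the finite sequences of positive integers into $K_j$, and put
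\[
z_p=\sum_{i\geq1}2^{-i/2}a_{n(p|i)}e_{n(p|i)},\qquad N=\{g_p+r_pz_p:p\in C\},
\]
where $p|i$ is the initial segment of $p$ of length $i$. We have $q(z_p)=1$. By \eqref{eq:fibre}, $N\subset W_j$ and $\Phi(g_p+r_pz_p)=y_p$, so $\Phi$ maps $N$ bijectively onto $A$.

If $p$ and $p'$ first differ in place $i$, then $q(z_p-z_{p'})=2^{2-i}$. Suppose that a sequence of points $g_p+r_pz_p$ converges to $x\in W$. By \eqref{eq:fibre}, the numbers $r_p$ converge to $\sqrt{q(P_Kx)}>0$. Hence the vectors $z_p$ converge, the sequences $p$ converge in $C$, and $x\in N$. Thus $N$ is closed in $W$.

Finally, let $x\in W\setminus W_j$, $x'\in N$, and $s=\|x-x'\|$. Then
\[
\alpha\sqrt{c\mu(x)}-s\leq\alpha\sqrt{c\mu(x')}\leq\|P_{K_j}x'\|\leq\|P_{K\setminus K_j}x\|+s\leq2s.
\]
This is \eqref{eq:far}, and the claim is proved.

\smallskip\noindent\emph{Step 3: the perturbation.}
Choose a continuous function $\eta\colon W\to(0,\frac12]$ so small that, whenever $x\in W$ and $0<d\leq\eta(x)$,
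\begin{equation}\label{eq:eta}
d\leq\tfrac\alpha3\sqrt{c\mu(x)},\qquad\frac2{\sqrt{\log(1/d^2)}}+9d<\tfrac12\varepsilon\mu(x).
\end{equation}
If $\mathbb N\setminus I$ is finite, we also require that $3\eta(x)^2<\dist(\Phi(x),H_I)$. Put $\eta=0$ on $E_J$, and let
\[
d_0(x)=\inf_{x'\in E}\bigl(\eta(x')+\|x-x'\|\bigr).
\]
The function $d_0$ is non-expansive, is at most $\eta$, and is positive on $W$.

Take unit vectors $u_0,u_1,\dots$ with pairwise disjoint infinite supports. If $\mathbb N\setminus I$ is infinite, choose these supports inside $\mathbb N\setminus I$. The map
\[
\ell(x)=\frac\alpha2\Bigl(u_0+\sum_{n\geq1}x_nu_n\Bigr)
\]
is non-expansive from $E$ into $E$. No non-zero vector in the closed span of the $u_n$ is finitely supported. Consequently,
\begin{equation}\label{eq:code}
(v,t,x)\mapsto v+t\ell(x)\quad\text{is injective on }c_{00}\times(0,\infty)\times E.
\end{equation}

Let $N_0=\emptyset$, and for $j\geq1$ let $N_j\subset W_j$ be any sets which are closed in $W$ and satisfy \eqref{eq:far}. They will be specified in Step~4. Put
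\[
d(x)=\min\Bigl\{d_0(x),\ \dist\Bigl(x,\bigcup_jN_j\Bigr)\Bigr\},\qquad t(x)=d(x)^2.
\]
Define $F(x)=\Phi(x)$ if $t(x)=0$, and otherwise
\[
F(x)=(1-t(x))\,\Lambda(\Phi(x),t(x))+t(x)\,\ell(x).
\]
By convexity, $F$ maps $E$ into $E$. Moreover, $\|F(x)-\Phi(x)\|\leq3t(x)$.

By \eqref{eq:far} and \eqref{eq:eta}, we have $d=\min\{d_0,\dist(\cdot,N_j)\}$ on $W_j$, where $\dist(\cdot,\emptyset)=\infty$. Hence the restriction of $F$ to $W_j$ depends only on $N_j$, and $d$ vanishes exactly on $E_J\cup\bigcup_jN_j$.

If $d(x)=0$, then $\|F(x')-\Phi(x')\|\leq3\|x'-x\|^2$, so that $\lip F(x)\leq1$. If $d=d(x)>0$, then $\lip t(x)\leq2d$. In this case Lemma~\ref{lem:cut}, \eqref{eq:slack}, and \eqref{eq:eta} give
\[
\lip F(x)\leq\Bigl(1+\frac2{\sqrt{\log(1/d^2)}}\Bigr)\bigl(1-\tfrac12\varepsilon\mu(x)\bigr)+4d+d^2+4d<1.
\]
Here the last three terms come from the variation of the second argument of $\Lambda$, of $\ell$, and of the weights in the convex combination. Thus $F$ is non-expansive. It is not an isometry, since $d>0$ on $W_0$.

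If $d(x)>0$, then $F(x)\notin H_I$. When $\mathbb N\setminus I$ is finite, this follows from the choice of $\eta$. Otherwise, it holds because $F(x)$ has infinitely many non-zero coordinates in the support of $u_0$.

\smallskip\noindent\emph{Step 4: the choice of the sets $N_j$.}
Put
\[
M_j=Y\cap\{v+t\ell(x):v\in c_{00},\ t>0,\ x\in W_j\}\quad(j\geq1),
\]
and let $M_0=Y\setminus\bigcup_{j\geq1}M_j$. By \eqref{eq:code}, these sets form a Borel partition of $Y$, and $F$ maps $W_j\setminus N_j$ injectively into $M_j$ for every $j\geq0$. The sets $M_j$ do not depend on the choice of the sets $N_j$.

Suppose that $N_j$ has been chosen. Then $F$ is determined on $W_j$, and the set $A_j=M_j\setminus F(W_j\setminus N_j)$ is Borel. By Step~2, we can choose $N_{j+1}\subset W_{j+1}$ which $\Phi$ maps bijectively onto $A_j$. Since $F=\Phi$ on $N_{j+1}$, the resulting map $F$ sends $(W_j\setminus N_j)\cup N_{j+1}$ bijectively onto $M_j$ for every $j\geq0$. It also sends $E_J$ bijectively onto $E_I$. Hence $F$ is a bijection of $E$.
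\end{proof}

\subsection{The non-plastic cases}
Suppose first that $S$ is infinite. There is an injection $\psi\colon\mathbb N\to\mathbb N$ such that $K=\mathbb N\setminus\psi(\mathbb N)$ is infinite and $a_{\psi(n)}\geq a_n$ for all $n$, with strict inequality for infinitely many $n$. Indeed, if there is a sequence $a_{n_1}<a_{n_2}<\cdots$, put $\psi(n_j)=n_{2j}$. If there is none, then $S=\{m_1,m_2,\dots\}$ consists of the indices whose semi-axes lie below the largest value of infinite multiplicity. Let this value be taken at $n_1,n_2,\dots$, and put $\psi(m_j)=n_{2j-1}$ and $\psi(n_j)=n_{2j}$. In both cases, let $\psi$ fix the remaining indices.

Put $\kappa_n=a_n/a_{\psi(n)}\leq1$, $I=\{n:\kappa_n=1\}$, and $J=\psi(I)$. Define
\[
(Tx)_n=\sqrt{\kappa_n}\,x_{\psi(n)},\qquad\mu_{\psi(n)}=1-\kappa_n,\qquad\mu_n=\alpha^2/a_n^2\quad(n\in K).
\]
Conditions (i) and (ii) of Proposition~\ref{prop:bij} hold. For $y\in Y$, put
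\[
g(y)=\sum_n\frac{y_n}{\sqrt{\kappa_n}}\,e_{\psi(n)},\qquad\nu=\sum_n(1-\kappa_n)\frac{y_n^2}{a_n^2}>0,\qquad r(y)=\sqrt{\nu/2}.
\]
Then $q(g(y))=q(y)-\nu$, and $\mu(g(y))\leq\nu$ because $\kappa_n\geq a_n^2$. If $z\in H_K$ and $q(z)=1$, then $x=g(y)+r(y)z$ satisfies
\[
Tx=y,\qquad q(x)\leq1-\tfrac12\nu,\qquad\mu(x)=\mu(g(y))+\tfrac12\alpha^2\nu\leq\tfrac32\nu.
\]
So (iii) holds with $c=1/3$. This proves part (b).

When $S$ is finite, condition (ii) calls for a map onto the plane which vanishes only at the origin. We obtain it by cutting a circle at one point and opening its two halves by $60^\circ$ about the tangent at the opposite point.

\begin{lemma}\label{lem:fold}
For every $\beta>2/\sqrt3$, there are a map $\varphi\colon\mathbb R^4\to\mathbb C$, a number $\delta'>0$, and a continuous curve $\Gamma\colon[-\pi,\pi]\to\mathbb R^3\times\{\delta'\}$ of constant norm less than $\beta$ with the following properties. The map $\varphi$ has Lipschitz constant less than $1$, it vanishes only at $0$, and $\varphi(s\Gamma(\theta))=se^{i\theta}$ for all $s\geq0$ and $\theta\in[-\pi,\pi]$.
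\end{lemma}

\begin{proof}
Fix $0<\delta<\frac12$. With $\omega=1-\cos\theta$, put
\[
\gamma(\theta)=\Bigl(\frac2{\sqrt3}-\frac{\sqrt3}2\,\omega,\ \frac{\sgn\theta}2\,\omega,\ \sin\theta,\ \delta\Bigr).
\]
This curve has constant norm $\rho=(\frac43+\delta^2)^{1/2}$, and $\delta\rho<1<\rho$. A direct computation gives
\[
\|\gamma(\theta)-\gamma(\theta')\|^2=
\begin{cases}
|e^{i\theta}-e^{i\theta'}|^2&\text{if }\theta\theta'\geq0,\\
|e^{i\theta}-e^{i\theta'}|^2+(1-\cos\theta)(1-\cos\theta')&\text{if }\theta\theta'\leq0.
\end{cases}
\]
If $\theta-\theta'\geq\pi$, write $\theta=2u$ and $\theta'=-2v$, where $u,v\in[0,\frac\pi2]$ and $u+v\geq\frac\pi2$. Then $|\cos(u+v)|\leq\sin u\sin v$, and therefore
\[
\|\gamma(\theta)-\gamma(\theta')\|^2=4\sin^2(u+v)+4\sin^2u\sin^2v\geq4.
\]
For $s,s'\geq0$, we have
\[
\|s\gamma(\theta)-s'\gamma(\theta')\|^2=\rho^2(s-s')^2+ss'\|\gamma(\theta)-\gamma(\theta')\|^2.
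\]
It follows that
\begin{align}
\|s\gamma(\theta)-s'\gamma(\theta')\|&\geq|se^{i\theta}-s'e^{i\theta'}|,\label{eq:cone1}\\
\|s\gamma(\theta)-s'\gamma(\theta')\|&\geq s+s'\qquad\text{if }|\theta-\theta'|\geq\pi.\label{eq:cone2}
\end{align}

Let $O_{s,\theta}$ be the open ball with centre $s\gamma(\theta)$ and radius $s>0$, and let $\Omega$ be the union of these balls. Note that $0\notin\Omega$. By \eqref{eq:cone1}, the map which sends $s\gamma(\theta)$ to $se^{i\theta}$ and vanishes outside $\Omega$ is non-expansive. By Kirszbraun's theorem \cite{Kirszbraun}, it extends to a non-expansive map $\varphi_0\colon\mathbb R^4\to\mathbb C$. On $O_{s,\theta}$, we have $|\varphi_0-se^{i\theta}|<s$, so $\varphi_0$ has a continuous argument there with values in $(\theta-\frac\pi2,\theta+\frac\pi2)$. If $O_{s,\theta}$ meets $O_{s',\theta'}$, then $|\theta-\theta'|<\pi$ by \eqref{eq:cone2}. The two arguments then differ by less than $2\pi$, so they agree on the intersection. Thus $\varphi_0$ has a continuous argument $\Theta$ on $\Omega$, with $|\Theta|<5$ and $\lip\Theta\leq1/|\varphi_0|$.

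For $x\neq0$, put
\[
\xi(x)=\min\Bigl\{1,\frac{|\varphi_0(x)|}{\delta\|x\|}\Bigr\}.
\]
Let $\vartheta=\xi\Theta$ on $\Omega$, and let $\vartheta=0$ elsewhere. Since $|\varphi_0(x)|\leq\|x\|$, we have $\lip\xi(x)\leq2/(\delta\|x\|)$. Also, $\xi$ vanishes outside $\Omega$. Hence $\lip\vartheta(x)\leq11/(\delta\|x\|)$ for every $x\neq0$. Define
\[
\varphi_1(x)=\bigl(|\varphi_0(x)|-\delta\|x\|\bigr)_+e^{i\vartheta(x)}+\delta^2\|x\|\,e^{i\vartheta(x)}.
\]
This map vanishes only at $0$. The first summand is the difference between $\varphi_0(x)$ and its nearest point in the disc $\{|\zeta|\leq\delta\|x\|\}$, so it is $(1+\delta)$-Lipschitz. The second summand is $(\delta^2+11\delta)$-Lipschitz. Thus $\varphi_1$ is $(1+13\delta)$-Lipschitz. Furthermore,
\[
\varphi_1(s\gamma(\theta))=(1-\delta\rho+\delta^2\rho)\,se^{i\theta}.
\]
For small $\delta$, we can therefore take
\[
\varphi=\frac{\varphi_1}{1+14\delta},\qquad\Gamma=\frac{1+14\delta}{1-\delta\rho+\delta^2\rho}\,\gamma.\qedhere
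\]
\end{proof}

Suppose now that $2\leq|S|<\infty$ and $b_2<\frac{\sqrt3}2\tau$. After relabelling, we may assume that $a_1,a_2\leq b_2$ and $a_3=a_4=a_5=\tau$. Choose an infinite set $K\subset\{n>5:a_n=\tau\}$ whose complement in this set is also infinite. Put
\[
I=\mathbb N\setminus\{1,2\},\qquad J=\mathbb N\setminus(\{1,\dots,5\}\cup K).
\]
There is a bijection from $J$ onto $I$ which preserves the semi-axes. It induces a surjective linear isometry $U\colon H_J\to H_I$ which preserves $q$. Identify $H_{\{1,2\}}$ with $\mathbb C$, apply Lemma~\ref{lem:fold} with $\beta=\tau/b_2$, and set
\[
Tx=UP_Jx+\varphi\bigl(x_3,x_4,x_5,\|P_{K\cup\{1,2\}}x\|\bigr).
\]
Let $L<1$ be the Lipschitz constant of $\varphi$, and put $\mu_n=1-L^2$ for $n\notin J$ and $\mu_n=0$ for $n\in J$. Then conditions (i) and (ii) of Proposition~\ref{prop:bij} hold.

Write $y\in Y$ as $y=P_Iy+se^{i\theta}$, where $s>0$ and $\theta\in(-\pi,\pi]$. Put
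\[
g(y)=U^{-1}P_Iy+s\bigl(\Gamma_1(\theta)e_3+\Gamma_2(\theta)e_4+\Gamma_3(\theta)e_5\bigr),\qquad r(y)=s\delta'/\tau.
\]
These maps are Borel. Let $\beta'<\beta$ be the norm of $\Gamma$. If $z\in H_K$ and $q(z)=1$, then $\|z\|=\tau$. So $x=g(y)+r(y)z$ satisfies $T(\lambda x)=\lambda y$ for all $\lambda\geq0$, and
\[
\mu(x)=(1-L^2)\beta'^2s^2,\qquad q(x)=q(P_Iy)+\frac{\beta'^2s^2}{\tau^2}\leq1-\frac{\beta^2-\beta'^2}{\tau^2}\,s^2.
\]
Hence (iii) holds for all sufficiently small $c$, and $E$ is not plastic. The proof of Theorem~\ref{thm:main} is complete.

Corollary~\ref{cor:main} is the case where $|S|=k$, $\tau=1$, and all short semi-axes equal $b$. The linear plasticity of these ellipsoids follows from \cite{Zav}, and also from the next section.

\section{A remark on homeomorphisms}

When there are only finitely many short semi-axes, the bijections constructed above necessarily have discontinuous inverses.

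\begin{proposition}
Suppose that $S$ is finite, and let $F\colon E\to E$ be a non-expansive bijection. If $F^{-1}$ is continuous on $E_S$, then $F$ is an isometry. In particular, every non-expansive homeomorphism of $E$ is an isometry, and $E$ is linearly plastic.
\end{proposition}

\begin{proof}
If $S=\emptyset$, this is contained in Theorem~\ref{thm:main}(a). Otherwise, the restriction of $F^{-1}$ to $\Sigma$ is a lift, and Lemma~\ref{lem:degree} applies. If $F$ is linear, then $F^{-1}$ is continuous on $E_S$ because $H_S$ is finite-dimensional.
\end{proof}

\end{document}
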